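# Hereditary quasirandomness for induced subgraphs: the Simonovits–Sós conjecture is false, but generically true

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simonovits and Sós conjectured in 2003 that, for every graph $F$ on at least four vertices, a graph is quasirandom if each of its vertex subsets contains about as many induced copies of $F$ as it would in $G(n,p)$. We disprove this with a five-vertex graph, which is smallest possible. We then prove that the conjecture holds for every $F$ at all but at most $6v(F)-14$ densities $p$, and for almost every $F$ at all densities. For every $F$ and all but finitely many $p$, a counting error $\delta$ gives edge discrepancy $O(\delta^{1/3})$, and the exponent $1/3$ is best possible. More generally, we determine the optimal exponent for every nondegenerate hereditary condition on a linear combination of subgraph counts.

## 1. Introduction

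Let $F$ be a graph with $m$ vertices and $e$ edges. Put $N=\binom m2$, $\rho=e/N$ and $\beta(p)=p^e(1-p)^{N-e}$. For $p\in(0,1)$, let $\bar p$ be the other solution in $(0,1)$ of $\beta(\bar p)=\beta(p)$, with $\bar p=p$ if there is none. For an $n$-vertex graph $G$, define
$$
\delta_{F,p}(G)=\max_{S\subseteq V(G)}\frac{\bigl|\operatorname{ind}(F,G[S])-\beta(p)|S|^m\bigr|}{n^m},
\qquad
\epsilon_p(G)=\max_{S\subseteq V(G)}\frac{\bigl|2e(S)-p|S|^2\bigr|}{n^2},
$$
where $\operatorname{ind}$ counts labelled induced copies. A sequence of graphs is $p$-quasirandom [3] if $\epsilon_p\to0$.

Induced copies of $F$ cannot distinguish $p$ from $\bar p$. Accordingly, call $p$ **exceptional** for $F$ if some sequence of graphs of growing order has $\delta_{F,p}\to0$ but $\min(\epsilon_p,\epsilon_{\bar p})\not\to0$.

**Conjecture** (Simonovits–Sós [10]; see also [7, §3] and [2]). No graph on at least four vertices has an exceptional density.

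### Previous results

For copies that need not be induced, Simonovits and Sós [9] proved that hereditary counts of any graph with an edge force quasirandomness. Their bounds are of tower type. Conlon, Fox and Sudakov [5] obtained polynomial bounds, and linear bounds for cliques. He [6] obtained linear bounds under a stronger hypothesis, and Yue [11] recently proved linear bounds for every graph.

Less was known for induced copies. Simonovits and Sós [10] showed that the three-vertex path has exceptional densities. They reduced their conjecture to a polynomial system and proved it for regular $F$. Janson [7] recast the reduction in terms of graph limits. Shapira and Yuster [8] proved quasirandomness for every $F$ under the stronger hypothesis in which each vertex of $F$ is confined to its own prescribed set.

### New results

**Theorem 1.** *The conjecture is false: the disjoint union $C_4\cup K_1$ has the exceptional density $p=0.3701\ldots$ given in §3. No four-vertex graph has an exceptional density.*

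For $S\subseteq V(F)$, let $\operatorname{cut}(S)$ be the number of edges of $F$ leaving $S$. Put
$$P_k(r)=\mathbb E_{|S|=k}\,r^{\operatorname{cut}(S)}.$$

**Theorem 2.** *Let $F$ have $m\ge4$ vertices.*

*(a) A density $p$ is exceptional if and only if there are $q\in\{p,\bar p\}$ and $r>0$, $r\ne1$, with*
$$P_k(r)=(1-q+qr)^{k(m-k)}\qquad\text{for all }1\le k\le m/2.$$

*(b) $F$ has at most $6m-14$ exceptional densities, and all are algebraic.*

*(c) The proportion of graphs on $[m]$ that have an exceptional density tends to $0$ as $m\to\infty$.*

In particular, at each transcendental density the conjecture holds for every $F$. The linear dependence of the non-induced case, however, does not carry over.

**Theorem 3.** *Let $F$ have at least four vertices. For all but finitely many $p\in(0,1)$ there is $C=C(F,p)$ such that every $n$-vertex graph $G$ satisfies*
$$\min\bigl(\epsilon_p(G),\epsilon_{\bar p}(G)\bigr)\le C\bigl(\delta_{F,p}(G)+1/n\bigr)^{1/3}.$$
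*If $F$ is regular and neither complete nor empty, and $p\ne\rho$, then no such bound holds with an exponent larger than $1/3$.*

Theorem 3 rests on a general result. Let $m\ge 2$, and let $\Phi$ be a real polynomial in variables $w_{ij}=w_{ji}$, $1\le i<j\le m$. Assume that $\Phi$ has degree at most one in each variable and is invariant under permutations of $[m]$. If $W$ is the adjacency matrix of $G$, put
$$\Phi_W(x_1,\dots,x_m)=\Phi\bigl((W(x_i,x_j))_{i<j}\bigr),\qquad
\delta_\Phi(G)=n^{-m}\max_S\Bigl|\sum_{x\in S^m}\Phi_W(x)\Bigr|.$$
This covers all linear combinations of subgraph counts. For example, $\delta_{F,p}=\delta_\Phi+O(1/n)$ for
$$\Phi=\frac1{m!}\sum_{\pi\in S_m}\ \prod_{ij\in E(F)}w_{\pi(i)\pi(j)}\prod_{ij\notin E(F)}(1-w_{\pi(i)\pi(j)})-\beta(p).\tag{1}$$

Let $\Phi_k(u,v,s)$ be the value of $\Phi$ when $w_{ij}=v$ for $i,j\le k$, $w_{ij}=u$ for $i,j>k$, and $w_{ij}=s$ otherwise. Thus $\Phi_0$ is a polynomial in $u$ alone. Let $Z$ be its set of roots in $[0,1]$, which we assume is nonempty. Call $\Phi$ **rigid** if every solution of $\Phi_0=\dots=\Phi_m=0$ in $[0,1]^3$ has $u=v=s$. Rigidity is equivalent to forcing quasirandomness (Proposition 6).

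For rigid $\Phi$ and $p\in Z$, let $\kappa(p)$ be the least $k\ge1$ for which
$$\Phi_1(p,v,s)=\dots=\Phi_k(p,v,s)=0$$
has no solution $(v,s)\in[0,1]^2$ with $s\ne p$. Rigidity gives $\kappa(p)\le m$.

**Theorem 4.** *Suppose that $\Phi$ is rigid and all roots of $\Phi_0$ in $Z$ are simple. Put $\kappa=\max_{p\in Z}\kappa(p)$. Then every $n$-vertex graph $G$ satisfies*
$$\min_{p\in Z}\epsilon_p(G)\le C_\Phi\bigl(\delta_\Phi(G)+1/n\bigr)^{1/\kappa},$$
*and the exponent $1/\kappa$ cannot be increased.*

For non-induced copies of a graph with an edge, $\Phi_1(p,v,s)$ is strictly increasing in $s$, so $\kappa=1$. The linear bound proposed in [5] and proved in [11] is therefore a special case.

We use two results from the literature, besides standard algebra and probability. One is the Conlon–Fox lemma stated in §2, which in the quantitative bounds is needed only at a fixed accuracy. The other is Grothendieck's inequality (see [1]): for a real matrix $R$ and vectors $a_x,b_y$ of norm at most one in a real Hilbert space,
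$$\sum_{x,y} R(x,y)\langle a_x,b_y\rangle\le2\max_{|f|,|g|\le1}\sum_{x,y} R(x,y)f(x)g(y).$$

## 2. Reduction to two blocks

Give $V=V(G)$ the uniform probability measure $\mu$. For $R:V^2\to\mathbb R$, write
$$\|R\|=\sup_{|f|,|g|\le1}\bigl|\mathbb E\,R(x,y)f(x)g(y)\bigr|.$$
It is standard that $\epsilon_p(G)\le\|W-p\|\le8\epsilon_p(G)$; see the counting lemma in [5, §2]. Put
$$D=\sup_{|f_1|,\dots,|f_m|\le1}\Bigl|\mathbb E\,\Phi_W(x)\prod_i f_i(x_i)\Bigr|.$$
Then
$$D\le C(\delta_\Phi(G)+1/n).\tag{2}$$
If all the $f_i$ equal one function $f:V\to[0,1]$, the bound follows by putting each vertex $x$ into $S$ independently with probability $f(x)$. Tuples with a repeated vertex contribute $O(1/n)$. The form is symmetric and multilinear, so polarization extends the bound to distinct functions $f_i:V\to[0,1]$. Splitting into positive and negative parts gives (2).

For nonempty sets $X,Y\subseteq V$, not necessarily disjoint, let $d(X,Y)$ be the mean of $W$ on $X\times Y$. Call $(X,Y)$ **$(s,\zeta)$-uniform** if
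$$\bigl|\mathbb E_{x\in X,y\in Y}(W(x,y)-s)f(x)g(y)\bigr|\le\zeta\qquad\text{whenever }|f|,|g|\le1.$$
Subsets of relative size at least $\lambda$ then form an $(s,\zeta/\lambda^2)$-uniform pair.

Conlon and Fox ([4]; also stated in [5, §3]) proved the following. For every $\zeta>0$ there is $\lambda_1>0$ such that every nonempty vertex set $X$ contains a set $X'$, with $|X'|\ge\lambda_1|X|$, for which $(X',X')$ is $(v,\zeta)$-uniform for some $v\in[0,1]$.

**Lemma 5.** *For every $\zeta>0$ there is $\lambda=\lambda(\zeta)\in(0,1]$ with the following property. Any nonempty $X,Y\subseteq V$ have subsets $X',Y'$ of relative size at least $\lambda$ such that $(Y',Y')$, $(X',X')$ and $(X',Y')$ are respectively $(u,\zeta)$-, $(v,\zeta)$- and $(s,\zeta)$-uniform, for some $u,v,s\in[0,1]$. We may require either $s\ge d(X,Y)$ or $s\le d(X,Y)$. Moreover, with $C_0=C_0(\Phi)$,*
$$|\Phi_k(u,v,s)|\le C_0\zeta+\frac{D}{\lambda^m\mu(X)^k\mu(Y)^{m-k}}\qquad(0\le k\le m).\tag{3}$$

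*Proof.* Put $\zeta'=\lambda_1^2\zeta$. Suppose that $(X,Y)$ is not $(d(X,Y),\zeta')$-uniform. Witnesses with values $\pm1$ split $X\times Y$ into four rectangles. Their normalized edge excesses sum to zero, and the absolute values of the excesses sum to more than $\zeta'$. So one rectangle has excess at least $\zeta'/8$. Its sides have relative size at least $\zeta'/8$, and its density is at least $d(X,Y)+\zeta'/8$.

After at most $8/\zeta'$ such steps we reach an $(s,\zeta')$-uniform pair with $s\ge d(X,Y)$. Using negative excesses instead gives $s\le d(X,Y)$. Apply the Conlon–Fox lemma to both sides to obtain $X'$ and $Y'$.

Replacing one edge factor at a time by its constant shows that the mean of $\Phi_W$ on $(X')^k\times(Y')^{m-k}$ is within $C_0\zeta$ of $\Phi_k(u,v,s)$. By the definition of $D$, this mean has absolute value at most the last term of (3). ∎

The **block model** with parameters $(\alpha;u,v,s)$ has a distinguished set $X$ of $\lfloor\alpha n\rfloor$ vertices. Edges appear independently, with probability $v$ inside $X$, $u$ inside $V\setminus X$, and $s$ across. The bounded differences inequality and a union bound show that, with probability tending to one, uniformly in $S$,
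$$n^{-m}\sum_{x\in S^m}\Phi_W(x)=\sum_{k=0}^m\binom mk\Phi_k(u,v,s)\,\mu(S\cap X)^k\mu(S\setminus X)^{m-k}+o(1).\tag{4}$$

The next reduction is due in substance to Simonovits and Sós [10] and Janson [7]. We include a proof.

**Proposition 6.** *$\Phi$ is rigid if and only if $\delta_\Phi+1/n\to0$ implies $\min_{p\in Z}\epsilon_p\to0$.*

*Proof.* If $\Phi$ is not rigid, apply (4) to a nonconstant solution with $\alpha=1/2$.

Suppose that $\Phi$ is rigid, and fix $\tau>0$. By compactness there is $\zeta\in(0,\tau)$ such that $\max_k|\Phi_k(u,v,s)|\le2C_0\zeta$ forces $u,v,s$ to be within $\tau$ of one another. Let $\lambda=\lambda(\zeta)$, and assume that $D$ is sufficiently small in terms of these constants.

Let $X_1,Y_1,X_2,Y_2$ have measure at least $\tau$. Apply Lemma 5 with accuracy $\lambda^2\zeta$ to each pair $(X_i,Y_i)$. We obtain sets $X_i'$, of measure bounded below, such that $(X_i',X_i')$ is $(v_i,\lambda^2\zeta)$-uniform, where
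$$v_1\ge d(X_1,Y_1)-\tau,\qquad v_2\le d(X_2,Y_2)+\tau.$$
Now apply the lemma with accuracy $\zeta$ to $(X_1',X_2')$. The resulting parameters satisfy $|v-v_1|\le2\zeta$, $|u-v_2|\le2\zeta$ and $|u-v|\le\tau$. Hence $d(X_1,Y_1)-d(X_2,Y_2)\le7\tau$.

It follows that $\|W-q\|\le28\tau$, where $q=d(V,V)$. Thus $\|W-q\|\to0$ as $D\to0$. Since $|\Phi_0(q)|\le D+C_0\|W-q\|$, the distance from $q$ to $Z$ also tends to zero. Now use (2). ∎

## 3. The exceptional densities

In this section $\Phi$ is given by (1) and $m\ge4$, so $Z=\{p,\bar p\}$. If $F$ is complete or empty, then $Z=\{p\}$ and $\Phi_1(p,v,s)=0$ forces $s=p$. Hence $\Phi$ is rigid with $\kappa=1$, and the equations in Theorem 2(a) have no solution. From now on assume $0<\rho<1$.

Let $A$ be the adjacency matrix of $F$ and $d_1,\dots,d_m$ its degrees. For $i\ne j$ put $B_{ij}=A_{ij}-\rho$, and write $B(S)=\sum_{\{i,j\}\subseteq S}B_{ij}$. Note that $B(V(F))=0$.

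The first step is to show that the two conjugate densities cannot coexist.

**Lemma 7.** *Every solution of $\Phi_0=\dots=\Phi_m=0$ in $[0,1]^3$ has $u=v$.*

*Proof.* The equations for $k=0,m$ give $u,v\in\{p,\bar p\}$. Suppose that $u\neq v$. By symmetry we may assume $u<v$.

If $s=0$, the equations for $k=1$ and $k=m-1$ say that the proportion of isolated vertices of $F$ equals both $(1-u)^{m-1}$ and $(1-v)^{m-1}$. This is impossible. The case $s=1$ follows by complementation. So $0<s<1$.

Put $g(t)=t^\rho(1-t)^{1-\rho}$ and $\ell(t)=\log\frac t{1-t}$. Then
$$t^{A_{ij}}(1-t)^{1-A_{ij}}=g(t)\exp(\ell(t)B_{ij}),\qquad g(u)=g(v)=g(p).$$
Set $\xi=\ell(u)-\ell(s)$ and $\eta=\ell(v)-\ell(s)$. The equation $\Phi_k=0$ becomes
$$\mathbb E_{|S|=k}\exp\bigl(\xi B(S^c)+\eta B(S)\bigr)=\bigl(g(p)/g(s)\bigr)^{k(m-k)}.\tag{5}$$
The exponent on the left has mean zero, so Jensen's inequality gives $g(s)\le g(p)$. As $g>g(p)$ on $(u,v)$, we have $s\notin(u,v)$. Thus the distinct numbers $\xi,\eta$ are both nonnegative or both nonpositive.

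Let $\Lambda(t)=\mathbb E_i\exp(-t\sum_{j\ne i}B_{ij})$. The cases $k=1$ and $k=m-1$ of (5) give $\Lambda(\xi)=\Lambda(\eta)$. If $F$ is irregular, then $\Lambda$ is strictly convex with its minimum at $0$, which is a contradiction.

If $F$ is regular, then $\Lambda\equiv1$, so $g(s)=g(p)$. Also $B(S)=B(S^c)$ for all $S$. The case $k=2$ of (5) then reads $\mathbb E_{ij}\exp((\xi+\eta)B_{ij})=1$. Since $\xi+\eta\ne0$ and $B_{ij}$ is nonconstant with mean zero, this contradicts the strict form of Jensen's inequality. ∎

**Lemma 8.** *Let $m\ge4$, $0<t<m$ and $1\le j\le3$ be integers. If $(t/m)^j$ is the $(m-1)$th power of a rational number, then $(m,j)=(4,3)$.*

*Proof.* Let the prime power $\ell^a$, $a\ge1$, exactly divide the reduced denominator of $t/m$. Then $\ell^a\mid m$ and $(m-1)\mid ja$. Hence $m-1\le3\log_2m$, so $m\le11$. If $m\ge5$, then $a\ge2$. This leaves $m=8$ with $a\le3$, and $m=9$ with $a=2$. Neither allows $(m-1)\mid ja$. If $m=4$, then $a\le2$, so $j=3$. ∎

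**Lemma 9.** *The polynomial $P_1^{2m-4}-P_2^{m-1}$ is nonzero. If $F$ is regular, its only positive root is $1$.*

*Proof.* If $F$ is regular, then $P_1(r)=r^{\rho(m-1)}$. The quantity $\operatorname{cut}(\{i,j\})=d_i+d_j-2A_{ij}$ is nonconstant and has mean $\rho(2m-4)$. So $P_2(r)>r^{\rho(2m-4)}$ for positive $r\ne1$.

If $F$ is irregular, the leading coefficient of $P_1$ is $a_1=t/m$ with $0<t<m$. Let $a_2$ be that of $P_2$. If the polynomial vanished, we would have $a_1^2=(a_1^2/a_2)^{m-1}$, contrary to Lemma 8. ∎

**Proof of Theorem 2(a).** By Proposition 6 and Lemma 7, $p$ is exceptional if and only if the system has a solution $(q,q,s)$ with $q\in\{p,\bar p\}$ and $s\ne q$. For $s<1$, put
$$r=\frac{s(1-q)}{q(1-s)},\qquad c=\frac{1-q}{1-s}=1-q+qr.\tag{6}$$
Then $s/q=r/c$, and therefore
$$\Phi_k(q,q,s)=\beta(p)\bigl(c^{-k(m-k)}P_k(r)-1\bigr).$$
Since $P_k=P_{m-k}$, it remains only to exclude $s=0$ and $s=1$.

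If $s=0$, then $c^2=P_1(0)^2/P_2(0)$ is rational. Also $P_1(0)=c^{m-1}=t/m$ for an integer $t$ with $0<t<m$. This contradicts Lemma 8 with $j=2$. Complementation excludes $s=1$. ∎

**Proof of Theorem 2(b).** Each $r$ in (a) is a zero of
$$h=(2m-4)\log P_1-(m-1)\log P_2.$$
By Lemma 9, $h\not\equiv0$ and $r$ is algebraic. Since $P_k(1)=1$ and $P_k'(1)=\rho k(m-k)$, we have $h(1)=h'(1)=0$.

Suppose that $h$ has $j$ positive zeros other than $1$. Then $h'$ has at least $j+1$ positive zeros: $j$ from Rolle's theorem, and $1$ itself. But $P_1P_2h'$ is a nonzero polynomial of degree at most $3m-6$, so $j\le3m-7$.

Each such $r$ determines the algebraic numbers $c=P_1(r)^{1/(m-1)}$, $q=(c-1)/(r-1)$ and $\bar q$. It thus accounts for at most two densities. ∎

**Proof of Theorem 1.** In $C_4\cup K_1$, four vertices have degree $2$ and one has degree $0$. The two diagonals of the cycle have cut size $4$, and the other eight pairs have cut size $2$. Thus
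$$P_1=\frac{1+4r^2}5,\qquad P_2=\frac{4r^2+r^4}5,\qquad
125\,(P_2^2-P_1^3)=(r^2-1)^2(5r^4-14r^2-1).$$
Take
$$r=\sqrt{\frac{7+3\sqrt6}5},\qquad c=\sqrt{\frac{3+2\sqrt6}5},\qquad p=\frac{c-1}{r-1}=0.3701\ldots$$
Then $P_1(r)=c^4$ and $P_2(r)=c^6$, so $p$ is exceptional.

Concretely, take a random graph on two equal parts, with edge probability $p$ inside each part and $s=pr/c=0.4988\ldots$ between them. It is not quasirandom. Yet by (4), every vertex subset contains the same number of induced copies of $C_4\cup K_1$ as in $G(n,p)$, up to $o(n^5)$.

Now let $m=4$. Regular graphs are covered by Lemma 9. Up to complementation there are four irregular graphs. For use here and in §6, define for every $F$
$$Q_k(r,a,b)=\mathbb E_{|S|=k}\,r^{\operatorname{cut}(S)}a^{e(S)}b^{\binom k2-e(S)},$$
so that $P_k(r)=Q_k(r,1,1)$. Direct counting gives:

| $F$ | $4P_1$ | $6Q_2$ | $4Q_3$ |
|---|---|---|---|
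| $K_2\cup2K_1$ | $2+2r$ | $a+(1+4r)b$ | $2b^2(a+rb)$ |
| $K_{1,2}\cup K_1$ | $(1+r)^2$ | $2ra+2r(1+r)b$ | $b(a+rb)^2$ |
| four-vertex path | $2r+2r^2$ | $(2r+r^2)a+(r^2+2r^3)b$ | $2rab(a+rb)$ |
| $K_3\cup K_1$ | $1+3r^2$ | $3r^2(a+b)$ | $a^3+3r^2ab^2$ |

Suppose that $P_1=c^3$ and $P_2=c^4$ with $r,c>0$. In rows 1, 2 and 4 we have $3P_2+1=4P_1$. So $3c^4+1=4c^3$, and $c=1$ by the AM–GM inequality.

For the path, $3rP_2+r^3=4P_1^2$, so $3c^4r+r^3=4c^6$. The left side increases with $r$, so $r=c^2$. Then $P_1=c^3$ reads $c^2+c^4=2c^3$, and again $c=1$.

In every case $P_1(r)=1$, which forces $r=1$. ∎

## 4. Almost all graphs

**Proof of Theorem 2(c).** Let $F$ be uniformly random on $[m]$. The vector $\chi=(2A_{ij}-1)_{i<j}$ consists of independent uniform signs. Put
$$q_k=k(m-k),\qquad \sigma_k^2=q_k(1-q_k/N)/4.$$
For $|S|=k$, let $\partial S$ be the set of all pairs separated by $S$. Then $a_S=(\mathbf 1_{\partial S}-q_k/N)/(2\sigma_k)$ is a unit vector in $\mathbb R^N$, and
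$$\operatorname{cut}(S)-\rho q_k=\sigma_k\langle a_S,\chi\rangle.$$
Define
$$M_k(t)=\mathbb E_{|S|=k}\exp(t\langle a_S,\chi\rangle),\qquad \gamma_k(\theta)=q_k^{-1}\log M_k(\sigma_k\theta).$$
Then $q_k^{-1}\log P_k(e^\theta)=\rho\theta+\gamma_k(\theta)$. Let $h=\lfloor m/2\rfloor$. By part (a), it suffices to show that with high probability $\gamma_h(\theta)<\gamma_1(\theta)$ for all $\theta\ne0$.

Let $k\in\{1,h\}$. Then $\|a_S\|_\infty\to0$. For independent uniform $k$-sets $S,S'$,
$$\langle a_S,a_{S'}\rangle=\frac{|\partial S\cap\partial S'|-q_k^2/N}{4\sigma_k^2}\to0$$
in probability. Indeed, with high probability the intersection has size $1$ when $k=1$, and size $(1/8+o(1))m^2$ when $k=h$.

Now $\mathbb E_F\exp\langle a,\chi\rangle=\prod_{i<j}\cosh a_{ij}\le\exp(\|a\|_2^2/2)$. For fixed $t$, this gives $\mathbb E_FM_k(t)\to e^{t^2/2}$ and $\mathbb E_FM_k(t)^2\le e^{t^2}+o(1)$. Hence $M_k(t)\to e^{t^2/2}$ in probability.

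Every subsequence has a further subsequence along which this convergence holds almost surely for all rational $t$. Since $|M_k(z)|\le M_k(T)+M_k(-T)$ for complex $|z|\le T$, Vitali's theorem then gives locally uniform convergence of $M_k$ and its derivatives. So $(\log M_k)''\to1$ in probability, uniformly on bounded real intervals. As $M_k(0)=1$ and $M_k'(0)=0$, for every fixed $T$ we have, with high probability,
$$0.45\,t^2\le\log M_k(t)\le0.6\,t^2\qquad(|t|\le T).\tag{7}$$

For integers $j$, Markov's inequality gives $\Pr(\log M_h(j)>0.55j^2)\le e^{-0.05j^2}$. The function $M_h$ is monotone on each half-line, and $0.55(|t|+1)^2\le0.6t^2$ for $|t|\ge30$. Summing over $|j|\ge T$ and taking $T$ arbitrarily large, we see that with high probability $\log M_h(t)\le0.6t^2$ for all real $t$.

By Hoeffding's inequality and a union bound, with high probability $|\langle a_S,\chi\rangle|\le2\sqrt m$ for all $h$-sets $S$. Since $\sigma_h^2\le q_h/8$ and $8q_h\ge m^2$, these two bounds give
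$$\gamma_h(\theta)\le\min\bigl(0.075\,\theta^2,\ 2|\theta|/\sqrt m\bigr)\qquad\text{for all }\theta.$$

On the other hand, for large $m$, (7) gives $\gamma_1(\theta)\ge0.1\theta^2$ when $|\theta|\le30/\sqrt m$. By convexity, $\gamma_1(\theta)\ge3|\theta|/\sqrt m$ for larger $|\theta|$. Thus $\gamma_h(\theta)<\gamma_1(\theta)$ for every $\theta\ne0$. ∎

## 5. The optimal exponent

We return to a general $\Phi$. The next lemma shows that vertices of atypical degree are the only obstacle to a linear bound.

Conditioning on two vertices, inverting the linear term and using Grothendieck's inequality are also features of Yue's proof [11]. That proof controls degrees through the monotonicity of non-induced counts, which is unavailable here. We use a different estimate, based on an auxiliary seminorm.

**Lemma 10.** *Let $p\in Z$ be a simple root of $\Phi_0$. There are $\eta\in(0,1/2)$ and $C$ with the following property. If $\|W-p\|\le\eta$ and $X=\{x:|\deg(x)/n-p|>\eta\}$, then*
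$$\|W-p\|\le C(D+\mu(X)).$$

*Proof.* Constants in this proof depend on $\Phi$ and $p$ but not on $\eta$, which is chosen at the end. Put
$$U=W-p,\qquad \epsilon=\|U\|,\qquad d(x)=\mathbb E_yU(x,y),\qquad \bar d=\mathbb E\,d.$$
Then $|U|\le1$ and $|\bar d|\le\mathbb E|d|\le\epsilon\le\eta$. The operator $Uf(x)=\mathbb E_yU(x,y)f(y)$ satisfies
$$\|Uf\|_\infty\le\|f\|_1,\qquad\|Uf\|_1\le\epsilon\|f\|_\infty.\tag{8}$$
Applying both bounds to an eigenvector shows that this symmetric operator has norm at most $\sqrt\epsilon\le\sqrt\eta$ on $L^2(\mu)$.

*Step 1: a seminorm.* For $R:V^2\to\mathbb R$, define $\|R\|_*=\mathbb E_x(\mathbb E_yR(x,y)^2)^{1/2}$ and
$$\nu(R)=\sup_h\ \mathbb E_x\Bigl(\mathbb E_{h,y}\bigl(\mathbb E_zR(x,z)h(z)U(z,y)\bigr)^2\Bigr)^{1/2}.$$
The supremum is over all *random* functions $h:V\to[-1,1]$ independent of $x,y,z$. Then $\nu$ is a seminorm, $\|R\|\le\|R\|_*$, and
$$\nu(R)\le2\|R\|,\qquad\nu(R)\le\sqrt\eta\,\|R\|_*.\tag{9}$$

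For the first bound, the vectors $b_z=(h(z)U(z,y))_{h,y}$ have $L^2$ norm at most one. For suitable unit vectors $a_x$,
$$\mathbb E_x\|\mathbb E_zR(x,z)b_z\|_2=\mathbb E_{x,z}R(x,z)\langle a_x,b_z\rangle,$$
so Grothendieck's inequality applies. For the second bound, fix $x$ and $h$, and apply the operator norm bound to the function $R(x,\cdot)h$.

*Step 2: expansion around $p$.* Expand $\Phi_W$ as a linear combination of the monomials $\prod_{ij\in E(H)}U(x_i,x_j)$, where $H$ ranges over simple graphs on $[m]$. The constant term is zero. By symmetry, every single edge has coefficient $\phi=\Phi_0'(p)/N\ne0$.

Let $M(x,y)$ and $T_H(x,y)$ be the conditional expectations, given $x_1=x$ and $x_2=y$, of $\Phi_W$ and of the monomial of $H$. Then $\|M\|\le D$, and
$$M=\phi\,(U+L)+R_1+R_2,\qquad L(x,y)=(m-2)(d(x)+d(y))+\tbinom{m-2}2\bar d.\tag{10}$$
Here $R_1$ collects the graphs $H$ in which some vertex other than $1,2$ has degree at least two, and $R_2$ collects the remaining graphs with at least two edges. We claim that
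$$\|R_1\|_*\le C\nu(U),\qquad\|R_2\|\le C(\eta\epsilon+\mu(X)).\tag{11}$$

For a term of $R_1$, let a vertex $l\ge3$ have distinct neighbours $i,j$, named so that $i\ne2$. Averaging the factors at $l$ over $x_l$ gives
$$K=\mathbb E_zU(x_i,z)h(z)U(z,x_j),$$
where $h$ is the product of the other factors at $l$. Since $H$ is simple, the random function $h$ is independent of $(x_i,x_j)$. All remaining factors have absolute value at most one, so $|T_H|\le\mathbb E[\,|K|\mid x_1,x_2]$. The inequalities of Minkowski and Jensen now give
$$\|T_H\|_*\le\mathbb E\bigl[(\mathbb E_{x_2}K^2)^{1/2}\bigr]\le\mathbb E_{x_i}\bigl(\mathbb E[K^2\mid x_i]\bigr)^{1/2}\le\nu(U).$$

For a term of $R_2$, we have $T_H=U(x,y)^td(x)^id(y)^j\bar d^{\,l}$, where $t\in\{0,1\}$ and $t+i+j+l\ge2$. Remove one factor $d(x)$, $d(y)$ or $\bar d$. The remaining product $T'$ satisfies $|T'|\le1$ and $\|T'\|\le\epsilon$. The removed factor depends on at most one variable, and its absolute value is at most $\eta$ outside $X$ and at most $1$ on $X$. Hence $\|T_H\|\le\eta\epsilon+\mu(X)$. This proves (11).

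*Step 3: bounding $\epsilon$.* We have
$$\mathbb E(U+L)=N\bar d,\qquad\mathbb E_y(U+L)(x,y)=(m-1)d(x)+\tbinom{m-1}2\bar d.$$
So $|\bar d|$ and $\mathbb E|d|$ are at most $C\|U+L\|$. The same then holds for $\|L\|$, and hence for $\|U\|$. By (10) and (11),
$$\epsilon\le C\bigl(D+\mu(X)+\eta\epsilon+\nu(U)\bigr).\tag{12}$$

*Step 4: bounding $\nu(U)$.* By the second bound in (9), the kernels $d(x)$ and $\bar d$ have seminorm at most $\sqrt\eta\,\epsilon$. The kernel $d(y)$ has seminorm at most $\sup_{|h|\le1}\|U(hd)\|_2$.

For $f=hd\,\mathbf 1_{V\setminus X}$, (8) gives $\|Uf\|_\infty\le\epsilon$ and $\|Uf\|_1\le\eta\epsilon$, so $\|Uf\|_2\le\sqrt\eta\,\epsilon$. Also $\|U(hd\,\mathbf 1_X)\|_\infty\le\mu(X)$. Therefore $\nu(L)\le C(\sqrt\eta\,\epsilon+\mu(X))$.

Apply $\nu$ to (10), using the first bound in (9) for $M$ and $R_2$, and the second for $R_1$. This gives
$$\nu(U)\le C\bigl(D+\mu(X)+\sqrt\eta\,\epsilon+\sqrt\eta\,\nu(U)\bigr).$$
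For small $\eta$, the last term can be absorbed into the left side. Substituting into (12) gives $\epsilon\le C(D+\mu(X)+\sqrt\eta\,\epsilon)$. For small $\eta$ we can absorb the last term again. ∎

**Proof of Theorem 4.** By Proposition 6, after enlarging $C_\Phi$ we may assume that $\epsilon=\|W-p\|\le\epsilon_0$ for some $p$ in the finite set $Z$, where $\epsilon_0$ is any prescribed positive constant. Take $\eta$ and $X$ from Lemma 10. By compactness and the definition of $\kappa(p)$,
$$\omega=\min_{\substack{v,s\in[0,1]\\|s-p|\ge\eta}}\ \max_{1\le k\le\kappa(p)}|\Phi_k(p,v,s)|>0.$$

Suppose $X\ne\emptyset$. Let $X_0$ be a subset containing at least half of $X$ on which $\deg(x)/n-p$ has constant sign. Apply Lemma 5 to $(X_0,V)$, choosing the direction so that $|s-p|\ge\eta$. Since $\mu(Y')\ge\lambda$, we have $|u-p|\le\zeta+\epsilon/\lambda^2$. Choose first $\zeta$ and then $\epsilon_0\le\eta$ sufficiently small. Then (3) gives
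$$\omega\le\frac\omega2+\frac D{\lambda^m\mu(X_0)^{\kappa(p)}}.$$
Hence $\mu(X)\le CD^{1/\kappa(p)}$, which also holds if $X$ is empty. As $D$ is bounded in terms of $\Phi$, Lemma 10 and (2) give the upper bound.

For optimality, take $p\in Z$ with $\kappa(p)=\kappa$. There are $v$ and $s\ne p$ with $\Phi_k(p,v,s)=0$ for all $k<\kappa$. By (4), the block model $(\alpha;p,v,s)$ with $\alpha\le1/2$ has $\delta_\Phi\le C\alpha^\kappa+o(1)$. Testing on the larger block and on the pair of blocks shows that, uniformly in $q$,
$$\|W-q\|\ge\tfrac12\alpha(1-\alpha)|s-p|-o(1).$$
Let $n\to\infty$ and then $\alpha\to0$. ∎

## 6. The exponent for induced subgraphs

Again let $\Phi$ be given by (1), with $m\ge4$ and $0<\rho<1$. For $0<s<1$, define $r,c$ by (6) with $q=p$, and put $a=v/p$ and $b=(1-v)/(1-p)$. Then $\Phi_k(p,v,s)=0$ is equivalent to $Q_k(r,a,b)=c^{k(m-k)}$. For $k=1$ this says
$$c^{m-1}=P_1(r).\tag{13}$$
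Put $x=ac^2/r^2$ and $y=bc^2$, and define
$$T_k(x,y)=\mathbb E_{|S|=k}\,r^{\sum_{i\in S}d_i}\,x^{e(S)}y^{\binom k2-e(S)}.$$
We have $\operatorname{cut}(S)=\sum_{i\in S}d_i-2e(S)$. So, given (13), the equations for $k=2,3$ become
$$T_2(x,y)=P_1(r)^2,\qquad T_3(x,y)=P_1(r)^3.\tag{14}$$
The identity $pa+(1-p)b=1$ becomes
$$(r-1)c^2-(r^2x-y)c+r^2x-ry=0.\tag{15}$$

**Lemma 11.** *For all but finitely many $p\in(0,1)$, the equations $\Phi_k(p,v,s)=0$ for $k=1,2,3$ have no solution in $[0,1]^2$ with $s\ne p$.*

*Proof.* By the Tarski–Seidenberg theorem, the set of $p$ admitting a solution is a finite union of points and intervals. It therefore suffices to exclude transcendental $p$.

Suppose that such a $p$ admits a solution. If $s=0$ or $s=1$, the first equation makes $(1-p)^{m-1}$ or $p^{m-1}$ rational. So $0<s<1$, and (13)–(15) hold with $r\neq1$. By (13) and $p=(c-1)/(r-1)$, the number $r$ is transcendental.

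*Case 1: $F$ is regular.* The first equation in (14) is $\rho x+(1-\rho)y=1$. So $x=1+(1-\rho)t$ and $y=1-\rho t$ for some $t$. The second is
$$\mathbb E\,(1+tB_{ij})(1+tB_{ik})(1+tB_{jk})=1,$$
where $i,j,k$ are distinct random vertices. This equation has rational coefficients. The rows of $B$ sum to zero, so the coefficient of $t^2$ is $-3\rho(1-\rho)/(m-2)\ne0$. Hence $t,x,y$ are algebraic.

By (13) we have $c=r^\rho$, so (15) reads
$$r^{1+2\rho}-r^{2\rho}-xr^{2+\rho}+yr^\rho+xr^2-yr=0.$$
This is a polynomial relation, with algebraic coefficients, in the transcendental number $r^{1/(m-1)}$. The largest exponent $2+\rho$ and the smallest exponent $\rho$ each occur once. So $x=y=0$, a contradiction.

*Case 2: $F$ is irregular.* Let $\mathbb K=\mathbb Q(r)$. The binary cubic form $\Gamma=P_1^3T_3-T_2^3$ over $\mathbb K$ vanishes at $(x,y)$. We first show that $\Gamma(1,1)\ne0$.

Otherwise $\Gamma(1,1)=0$ is a polynomial identity in $r$. Order the degrees as $d_1\ge d_2\ge\cdots$. Comparing degrees in $r$ gives $d_1+d_3=2d_2$. Let $t$ be the number of vertices of degree $d_3$, and compare leading coefficients.

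- If $d_1=d_2=d_3$, we get $\frac{t(t-2)}{(t-1)^2}=\frac{m(m-2)}{(m-1)^2}$. This forces $t=m$, contrary to irregularity.
- If $d_1>d_2>d_3$, we get $t=\frac{4m(m-2)}{3(m-1)^2}$. This lies strictly between $1$ and $4/3$, so it is not an integer.

Thus $\Gamma$ is a nonzero form, and the ratio $x:y$ has degree at most three over $\mathbb K$. The linear equation in (14) fixes the scale. So the real field $\mathbb L=\mathbb K(x,y)$ has degree at most three over $\mathbb K$.

Suppose that $c\notin\mathbb L$. Then the quadratic (15) is irreducible over $\mathbb L$, and so it divides $X^{m-1}-P_1(r)$. Its second root is real and differs from $c$, so it equals $-c$. Hence $r^2x=y$, which means $a=b=1$. Now $P_1(r)=c^{m-1}$ and $P_2(r)=c^{2m-4}$. Since $r$ is transcendental, this contradicts Lemma 9.

So $c\in\mathbb L$, and $j=[\mathbb K(c):\mathbb K]\le3$. By (13), all conjugates of $c$ over $\mathbb K$ have modulus $c$. Their product is real, so it equals $\pm c^j$, and thus $c^j\in\mathbb K$. Hence $P_1^j$ is an $(m-1)$th power in $\mathbb Q(r)$. Comparing leading coefficients and applying Lemma 8 gives $m=4$ and $j=3$.

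By complementation, we may now assume that $F$ is in the table in §3. Consider the homogeneous equations in $(a,b,z)$
$$(c-1)a+(r-c)b=(r-1)z,\qquad Q_2=c^4z,\qquad Q_3=c^3z^3.$$
Their resultant is a polynomial in two variables with rational coefficients. It vanishes at our point $(r,c)$, where there is a solution with $z=1$. Since $X^3-P_1(r)$ is the minimal polynomial of $c$ over $\mathbb K$, the resultant vanishes on the whole curve $c^3=P_1(r)$. So the system has a nonzero complex solution at every point of that curve.

For the first three rows of the table, take $(r,c)=(-1,0)$. The last two equations force $a=b=0$, and the first then gives $z=0$. For the fourth row, take $(r,c)=(0,4^{-1/3})$. The second, third and first equations give $z=0$, $a=0$ and $b=0$ in turn. Each case is a contradiction. ∎

**Proof of Theorem 3.** If $F$ is complete or empty, apply Theorem 4 with $\kappa=1$. Otherwise discard $\rho$, the exceptional densities, and every $p$ for which $p$ or $\bar p$ is excluded by Lemma 11. By Theorem 2(b), this removes finitely many values. For each remaining $p$, the polynomial $\Phi$ is rigid, the roots $p,\bar p$ of $\Phi_0$ are simple, and $\kappa\le3$. Theorem 4 gives the bound.

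For sharpness, let $F$ be regular, with $0<\rho<1$ and $p\ne\rho$. Take $s=\bar p$. Then $(s/p)^\rho((1-s)/(1-p))^{1-\rho}=1$, so $\Phi_1(p,v,s)=0$. By (14), the equation $\Phi_2(p,v,s)=0$ is
$$v\,\frac{\rho p}{s^2}+(1-v)\,\frac{(1-\rho)(1-p)}{(1-s)^2}=1.$$
Since $\rho$ lies strictly between $p$ and $s$, one of the two fractions is less than $1$ and the other is greater than $1$. So there is a solution $v\in(0,1)$.

As in the proof of Theorem 4, for large $n$ the block model $(\alpha;p,v,\bar p)$ has $\delta_{F,p}+1/n=O(\alpha^3)$ and $\min(\epsilon_p,\epsilon_{\bar p})=\Omega(\alpha)$. Letting $\alpha\to0$ completes the proof. ∎

## 7. Remaining questions

We do not know whether any graph on six or more vertices has an exceptional density. For such graphs, Theorem 2(a) imposes at least three equations on two unknowns, so it is plausible that none does.

At the critical density $p=\rho$, Theorem 2 applies but Theorem 4 does not, because $\Phi_0$ has a double root. We have not determined the quantitative dependence there.
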